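\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.05in]{geometry}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{restated}{Proposition 1}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}

\title{\Large\textbf{Precision under misspecified exposure mappings:\\ a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Experiments with interference are often analyzed with exposure mappings that leave out part of the causal structure.
\citet{Savje2024} bounded the variance of the Horvitz--Thompson estimator in this setting and deduced that it is consistent when the specification errors are weakly dependent.
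This paper gives a short proof of both results, with the same conditions and the same constants.
Each outcome is recorded as a point in the plane, with its expected part as one coordinate and its specification error as the other.
Inner products of these points contain none of the mixed terms that obstruct a direct calculation, so one second-moment identity replaces the six lemmas behind the original bound.
The identity also shows that the dependence condition is necessary when the target is the mean outcome under a single exposure.
\end{abstract}

\section{Introduction}

An exposure mapping reduces a vector of treatments to one label for each unit.
When the label does not determine the unit's outcome, the outcome differs from its expectation given the label by a specification error.
The main theorem of \citet{Savje2024} says that these errors may be large without preventing precise estimation.
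It bounds the variance of the Horvitz--Thompson estimator by three terms, which reflect the sample size, the dependence between exposures and the dependence between errors.

The obstacle to a direct proof is that the product of two outcomes contains mixed terms, in which one unit's expected outcome multiplies another unit's error.
Neither dependence measure controls these terms pair by pair.
The original proof splits the estimator into four parts and expands the variance of each.
It then reassembles the diagonal terms using an orthogonality lemma and bounds two kinds of off-diagonal terms by separate arguments.

The idea of this paper is to change the outcome so that the mixed terms never arise.
The expected outcome and the error are placed on perpendicular axes.
For the resulting outcomes in the plane, the usual expansion of a Horvitz--Thompson variance has the error dependence as its main term and a remainder governed by the design.
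The Cauchy--Schwarz inequality then carries the bound back to the actual estimator.
The complete proof is in Section~\ref{sec:proof}.
It uses no lemmas and needs only the definitions in Sections~\ref{sec:setup} and~\ref{sec:precision}.

\section{Illustration}

Consider $n \geq 3$ streets arranged in a ring.
Independent fair coins $Z_i \in \{0,1\}$ decide which streets are patrolled, and a street's exposure is its own coin.
A patrol pushes crime to the preceding street, so the outcome of street $i$ is $Y_i = Z_{i+1}$, with indices taken modulo $n$.
The expected outcome is $1/2$ under either exposure, and the specification error is $Z_{i+1} - 1/2$.

The exposures are independent.
Given the exposures of two distinct streets, at least one of their two errors is still a centered coin independent of the other, so the product of the errors has conditional mean zero.
Both kinds of dependence therefore vanish for every pair.
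Yet the weighted outcomes $2Z_iY_i$ and $2Z_{i+1}Y_{i+1}$, which enter the estimator, have covariance $1/4$.
All of it comes from a mixed term: when both streets are patrolled, the error of the first is $1/2$, and it multiplies the expected outcome of the second.

Now record the outcome as the point $V_i = (1/2,\ Z_{i+1} - 1/2)$.
For all distinct $i$ and $j$,
\[
\E\langle 2Z_iV_i,\, 2Z_jV_j\rangle = 1/4 = \langle \E(2Z_iV_i),\, \E(2Z_jV_j)\rangle .
\]
The weighted points are uncorrelated in the sense of the inner product, just as the dependence measures suggest.
Nothing is lost in the change, because $Y_i$ is the sum of the two coordinates of $V_i$.

\section{Related work}

Exposure mappings were formulated in general by \citet{Manski2013} and \citet{Aronow2017}, and effects that average over the design appear in \citet{Hudgens2008}.
\citet{SAH2021} prove consistency under unknown interference by counting dependent pairs of units, and \citet{Leung2022} does so when interference decays with distance in a known graph.
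More recently, \citet{Aronow2025} study design-based estimands under unrestricted interference, and \citet{Karwa2026} bound Horvitz--Thompson variances for specified interference neighborhoods.

The closest work is \citet{Savje2024}.
Proposition~\ref{prop:bound} and Corollary~\ref{cor:consistency} below are the results with the same numbers in the arXiv version of that paper, and I know of no other proof of the bound.
The decomposition of the outcome, the use of Cauchy--Schwarz and the comparison of joint with marginal exposure probabilities all appear in the original proof.
Indeed, the quantity $v_d$ in Section~\ref{sec:proof} is the sum of two variances that are expanded separately there.
The contribution here is to treat that sum as the variance of a single Horvitz--Thompson average.
This removes the separate expansions, the step that reassembles them and the case analysis for zero joint probabilities.

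The tools are classical.
The expansion over pairs of units is that of \citet{Horvitz1952}, and the split into sampling variance, response variance and a mixed term is familiar from survey models of measurement error \citep{Hansen1961}.
Removing mixed terms with orthogonal coordinates, or equivalently with independent random signs, is a standard device in probability.

\section{Misspecified exposures}\label{sec:setup}

\subsection{Preliminaries}

The framework is that of \citet{Savje2024}.
There are $n$ units, and the treatment vector $Z \in \{0,1\}^n$ has an arbitrary distribution, called the design.
Unit $i$ has a fixed potential outcome function $y_i \colon \{0,1\}^n \to \mathbb{R}$ and a fixed exposure mapping $d_i \colon \{0,1\}^n \to \Delta$, where $\Delta$ is a set of labels.
Its observed outcome is $Y_i = y_i(Z)$ and its exposure is $D_i = d_i(Z)$.
Let $D_{id}$ be the indicator of $D_i = d$, and let $\pi_i(d) = \pr(D_i = d)$.
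All probabilities refer to the design.
Limits are taken along a sequence of such experiments with $n \to \infty$.

\subsection{Exposure effects and specification errors}

Write $\bar y_i(d) = \E(Y_i \mid D_i = d)$ for the expected outcome of unit $i$ under exposure $d$.

\begin{definition}
The \emph{expected exposure effect} of $a$ relative to $b$ is
\[
\tau(a,b) = \frac1n \sum_{i=1}^n \{\bar y_i(a) - \bar y_i(b)\}.
\]
\end{definition}

\begin{definition}
The \emph{specification error} of unit $i$ is $\varepsilon_i = Y_i - \bar y_i(D_i)$, and the \emph{error dependence} under exposure $d$ is
\[
\bar\varepsilon_d = \frac1{n^2} \sum_{i=1}^n \sum_{j \neq i} \E(\varepsilon_i \varepsilon_j \mid D_i = D_j = d),
\]
where a term is zero if its conditioning event has probability zero.
\end{definition}

No absolute values are taken, so $\bar\varepsilon_d$ can be negative.

\section{The precision of the estimator}\label{sec:precision}

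\subsection{Estimator}

The Horvitz--Thompson estimator is
\[
\hat\tau(a,b) = \frac1n \sum_{i=1}^n \frac{D_{ia} Y_i}{\pi_i(a)} - \frac1n \sum_{i=1}^n \frac{D_{ib} Y_i}{\pi_i(b)} .
\]
It is unbiased for $\tau(a,b)$ when the denominators are positive, since $\E(D_{id}Y_i) = \pi_i(d)\,\bar y_i(d)$.

\subsection{Regularity conditions}

The constants $k_1$ and $k_2$ below are finite and do not depend on $n$.

\begin{condition}[Bounded outcomes]\label{c:bounded}
Every potential outcome satisfies $|y_i(z)| \leq k_1$.
\end{condition}

\begin{condition}[Positivity for exposure $d$]\label{c:positive}
Every unit has $\pi_i(d) \geq 1/k_2$.
\end{condition}

\begin{condition}[Limited design dependence for exposure $d$]\label{c:design}
As $n$ grows,
\[
\bar c_d = \frac1{n^2} \sum_{i=1}^n \sum_{j \neq i} |\cov(D_{id}, D_{jd})| \to 0 .
\]
\end{condition}

\subsection{Variance bound and consistency}

The main result is a finite-sample inequality, proved in Section~\ref{sec:proof}.

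\begin{proposition}[\citealp{Savje2024}]\label{prop:bound}
If Conditions~\ref{c:bounded} and~\ref{c:positive} hold for $a$ and $b$, then
\[
\var\{\hat\tau(a,b)\} \leq 8k_1^2k_2/n + 20k_1^2k_2^2(\bar c_a + \bar c_b) + 4(\bar\varepsilon_a + \bar\varepsilon_b).
\]
\end{proposition}

The planar outcomes explain the constants.
Two exposures with two coordinates each give four dimensions, which produces a common factor of $4$.
The inner product of two planar outcomes is at most $k_1^2 + (2k_1)^2 = 5k_1^2$ in absolute value, which turns that factor into $20$ in the middle term.

Consistency requires that the last term not stay positive.

\begin{condition}[Limited error dependence for exposure $d$]\label{c:error}
There are positive numbers $\rho_n \to 0$ with $\bar\varepsilon_d \leq \rho_n$.
\end{condition}

\begin{corollary}[\citealp{Savje2024}]\label{cor:consistency}
If Conditions~\ref{c:bounded}--\ref{c:error} hold for $a$ and $b$, then $\hat\tau(a,b) - \tau(a,b) \to 0$ in probability.
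\end{corollary}

The estimator is unbiased, and its variance tends to zero by Proposition~\ref{prop:bound}, so the corollary follows from Chebyshev's inequality.

\section{Numerical example}

The following example shows why a proof of the full result must keep the sign of $\bar\varepsilon_d$ and cannot be careless with the first term.
Let $n \geq 3$ be odd, let the treatments be independent fair coins, and let $D_i = Z_i$.
Within each treatment group, let the outcomes alternate between $1$ and $-1$:
\[
Y_i = (-1)^{\#\{l < i \,:\, Z_l = Z_i\}} .
\]
We may take $k_1 = 1$ and $k_2 = 2$, and we have $\bar c_0 = \bar c_1 = 0$.

The first unit has no error.
Every other unit has $\bar y_i(d) = 0$, so its error is its outcome.
For $2 \leq i < j$, on the event $Z_i = Z_j = d$,
\[
\varepsilon_i\varepsilon_j = -(-1)^{\#\{l \,:\, i<l<j,\ Z_l = d\}} .
\]
The conditional mean of this product is $-1$ if $j = i+1$ and zero otherwise.
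Hence $\bar\varepsilon_d = -2(n-2)/n^2$, and the bound in Proposition~\ref{prop:bound} equals
\[
16/n - 16(n-2)/n^2 = 32/n^2 .
\]

The outcomes in a group sum to one if the group has odd size and to zero otherwise.
So $\hat\tau(1,0) = \pm 2/n$ with equal probabilities, and the true variance is $4/n^2$.
The bound has the correct order, which it would lose if $\bar\varepsilon_d$ were replaced by its positive part.
Moreover, lowering the constant $8$ while keeping the coefficient $4$ would make the bound negative for large $n$.

\section{Discussion}

Misspecification adds one coordinate to the ordinary variance calculation for a Horvitz--Thompson estimator.
Because the calculation for the planar outcomes is exact, it gives more than the upper bound.
Section~\ref{sec:necessity} uses it to show that Condition~\ref{c:error} is necessary for consistent estimation of the mean outcome under one exposure.
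Section~\ref{sec:positivity} uses it to recover the extension in \citet{Savje2024} to designs without positivity, with a smaller exponent in the measure of design dependence.

Several questions are not addressed here.
I do not know the best constant in place of $20$.
A necessary and sufficient condition for the contrast between two exposures would have to account for errors that cancel between them.
The argument concerns second moments only, and it leaves limiting distributions and variance estimation as they were.

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\begin{center}
\Large\textbf{Supplement: Proofs and additional results}
\end{center}

\section{Proposition~\ref{prop:bound}: Variance bound}\label{sec:proof}

\begin{restated}
If Conditions~\ref{c:bounded} and~\ref{c:positive} hold for $a$ and $b$, then
\[
\var\{\hat\tau(a,b)\} \leq 8k_1^2k_2/n + 20k_1^2k_2^2(\bar c_a + \bar c_b) + 4(\bar\varepsilon_a + \bar\varepsilon_b).
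\]
\end{restated}

\begin{proof}
Let $V_i = (\bar y_i(D_i),\, \varepsilon_i) \in \mathbb{R}^2$, and for $d \in \{a,b\}$ put
\[
T_d = \frac1n \sum_{i=1}^n \frac{D_{id} V_i}{\pi_i(d)},
\qquad
v_d = \E\|T_d - \E T_d\|^2 = \E\|T_d\|^2 - \|\E T_d\|^2 .
\]
The coordinates of $V_i$ sum to $Y_i$, so $\hat\tau(a,b)$ is the inner product of $(T_a, T_b) \in \mathbb{R}^4$ with $(1,1,-1,-1)$.
Centering and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\var\{\hat\tau(a,b)\} \leq 4(v_a + v_b).
\end{equation}

Fix $d$ and write $m_i = \bar y_i(d)$, $\pi_i = \pi_i(d)$, $\pi_{ij} = \pr(D_i = D_j = d)$ and $r_{ij} = \E(\varepsilon_i\varepsilon_j \mid D_i = D_j = d)$, allowing $i = j$.
We have $\E(V_i \mid D_i = d) = (m_i, 0)$, and $\langle V_i, V_j \rangle = m_im_j + \varepsilon_i\varepsilon_j$ whenever $D_i = D_j = d$.
Expanding the two squared norms in $v_d$ therefore gives
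\begin{equation}\label{eq:identity}
v_d = \frac1{n^2} \sum_{i=1}^n \sum_{j=1}^n \left\{ \frac{\pi_{ij}}{\pi_i\pi_j}\,(m_im_j + r_{ij}) - m_im_j \right\}.
\end{equation}
A term with $i = j$ is at most $(m_i^2 + r_{ii})/\pi_i = \E(Y_i^2 \mid D_i = d)/\pi_i \leq k_1^2k_2$.
A term with $i \neq j$ equals
\begin{equation}\label{eq:pair}
r_{ij} + \frac{\pi_{ij} - \pi_i\pi_j}{\pi_i\pi_j}\,(m_im_j + r_{ij})
\;\leq\; r_{ij} + 5k_1^2k_2^2\,|\cov(D_{id}, D_{jd})|,
\end{equation}
because $\pi_{ij} - \pi_i\pi_j = \cov(D_{id}, D_{jd})$, $|m_im_j| \leq k_1^2$ and $|r_{ij}| \leq (2k_1)^2$.
Summing, $v_d \leq k_1^2k_2/n + 5k_1^2k_2^2\,\bar c_d + \bar\varepsilon_d$, and \eqref{eq:cs} gives the result.
\end{proof}

The proof never divides by $\pi_{ij}$, so it covers pairs with $\pi_{ij} = 0$ as it stands.
The remaining sections are consequences of \eqref{eq:identity} and are not needed for the main result.

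\section{Necessity of limited error dependence}\label{sec:necessity}

Let $\mu_d = n^{-1}\sum_i \bar y_i(d)$ and $\hat\mu_d = n^{-1}\sum_i D_{id}Y_i/\pi_i(d)$, so that $\hat\tau(a,b) = \hat\mu_a - \hat\mu_b$.

\begin{proposition}
Suppose Conditions~\ref{c:bounded}--\ref{c:design} hold for $d$.
Then $\hat\mu_d - \mu_d \to 0$ in probability if and only if Condition~\ref{c:error} holds for $d$.
\end{proposition}

\begin{proof}
Let $\eta = k_1^2k_2/n + 5k_1^2k_2^2\,\bar c_d$, which tends to zero.
The diagonal terms of \eqref{eq:identity} are nonnegative, and the remainder in \eqref{eq:pair} was bounded in absolute value, so $|v_d - \bar\varepsilon_d| \leq \eta$.
In particular $\bar\varepsilon_d \geq -\eta$, and Condition~\ref{c:error} is equivalent to $\bar\varepsilon_d \to 0$.

Write $T_d = (A, B)$, so that $\hat\mu_d = A + B$ and $v_d = \var(A) + \var(B)$.
Applying the bound on $v_d$ to the constant potential outcomes $m_i$, which have no errors, gives $\var(A) \leq \eta$.
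Hence $\var(B) = \bar\varepsilon_d + o(1)$, and the standard deviations of $\hat\mu_d$ and $B$ differ by at most $\eta^{1/2}$.
It follows that $\var(\hat\mu_d) \to 0$ if and only if $\bar\varepsilon_d \to 0$.
Finally, $\hat\mu_d$ is unbiased and bounded by $k_1k_2$, so it is consistent if and only if its variance tends to zero.
\end{proof}

The condition is not necessary for the contrast.
With independent fair coins, $D_i = Z_i$ and $Y_i = 2Z_1 - 1$ for all $i$, we have $\bar\varepsilon_d = (n-1)(n-2)/n^2 \to 1$.
Yet $\tau(1,0) = 2/n$, and $|\hat\tau(1,0)| = (2/n)\,|\sum_i (2Z_i - 1)|$ tends to zero in probability.

\section{Designs without positivity}\label{sec:positivity}

If $\pi_i(d) = 0$, let $\bar y_i(d)$ be any number in $[-k_1, k_1]$ and omit the corresponding term from the estimator.
Let $\bar s_d$ be the fraction of such units.
For $p, q > 1$, define
\[
\Pi_d = \Bigl\{ \frac1n \sum_{i \,:\, \pi_i(d) > 0} \pi_i(d)^{-p} \Bigr\}^{1/p},
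\qquad
\bar c_d(q) = \Bigl\{ \frac1{n^2} \sum_{i=1}^n \sum_{j \neq i} |\cov(D_{id}, D_{jd})|^q \Bigr\}^{1/q}.
\]

\begin{proposition}
If Condition~\ref{c:bounded} holds, $p > 1$ and $q = p/(p-1)$, then
\[
\E\bigl[\{\hat\tau(a,b) - \tau(a,b)\}^2\bigr]
\leq k_1^2(\bar s_a + \bar s_b)^2
+ \sum_{d \in \{a,b\}} \bigl\{ 4k_1^2\,\Pi_d/n + 20k_1^2\,\Pi_d^2\,\bar c_d(q) + 4\bar\varepsilon_d \bigr\}.
\]
\end{proposition}

\begin{proof}
The omitted terms cause a bias of at most $k_1(\bar s_a + \bar s_b)$ in absolute value.
The omitted units contribute nothing to $\bar\varepsilon_d$, and \eqref{eq:cs} and \eqref{eq:identity} hold with the sums restricted to units with $\pi_i > 0$.
Bounding the terms as before, but keeping the factors $1/\pi_i$, gives
\[
v_d \leq \frac{k_1^2}{n^2} \sum_i \frac1{\pi_i} + \frac{5k_1^2}{n^2} \sum_i \sum_{j \neq i} \frac{|\cov(D_{id}, D_{jd})|}{\pi_i\pi_j} + \bar\varepsilon_d .
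\]
By H\"older's inequality with exponents $p$ and $q$, the first term is at most $k_1^2\,\Pi_d/n$ and the second is at most $5k_1^2\,\Pi_d^2\,\bar c_d(q)$.
Insert this in \eqref{eq:cs} and add the squared bias.
\end{proof}

\citet{Savje2024}, following \citet{Delevoye2020} in the use of H\"older's inequality, obtains this bound for $p > 2$ with $q = p/(p-2)$.
Since $\bar c_d(q)$ is nondecreasing in $q$, that version follows from the present one.

\end{document}
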